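\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\BR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\SL}{{\rm SL}_3}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Dehn--Thurston coordinates for ${\rm SL}_3$ webs by twisting]{A short proof of the Dehn--Thurston parametrization of ${\rm SL}_3$ basis webs in closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Wang parametrized the non-elliptic $\SL$ webs on a closed surface of genus $g$ by an explicit submonoid of $\BZ^{16g-16}$, or of $\BZ^4$ when $g=1$. We give a shorter proof that uses only elementary surface topology. After sufficiently many Dehn twists along the pants curves, every non-elliptic web is the resolution of a finite diagram transverse to one fixed foliation, and its coordinates become counts of strands. The proof needs neither the classification of unbounded $\SL$-laminations nor the skein algebra.
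\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\BN=\{0,1,2,\dots\}$ and $[x]_+=\max(x,0)$, and $\Sigma_g$ is a closed oriented surface of genus $g\ge1$.

\subsection{Background}
Kuperberg \cite{Kup} described the invariant theory of $U_q(\mathfrak{sl}_3)$ by means of webs, which are trivalent graphs whose vertices are sources and sinks. By Sikora and Westbury \cite{SiW}, the set $B_\Sigma$ of non-elliptic webs on a surface $\Sigma$ is a basis of its $\SL$-skein algebra. For surfaces with an ideal triangulation, coordinates on this basis were found by Frohman and Sikora \cite{FS} and by Douglas and Sun \cite{DS}. Ishibashi and Kano \cite{IK1,IK2} constructed shear coordinates for webs that spiral into punctures.

The closed case is due to Sun and Wang \cite{SuW}, who extended the Dehn--Thurston coordinates of multicurves to $B_{\Sigma_g}$. They cut a web into pieces lying in annuli and in pairs of pants. They classify both kinds of pieces with the help of \cite{IK1,IK2}, compare the different ways of cutting, and reassemble the pieces in a graded skein algebra, where the basis theorem gives injectivity.

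The purpose of this paper is to prove their theorems more simply. We do not cut along the pants curves. We twist along them many times, and then cut along the boundary $S$ of a neighbourhood of the dual graph. The twisted web then falls apart into arcs and honeycombs, joined by ladders across $S$. No information is lost, since twisting is invertible and merely translates the twist coordinates.

\subsection{Main results}
Let $g\ge2$ and $r=3g-3$. Fix a pants decomposition $C=C_1\cup\dots\cup C_r$ with each $C_j$ oriented, and let $\bP$ be its set of pairs of pants. Fix also a dual graph $\Gamma$, which meets each $C_j$ once and each $P\in\bP$ in a tripod.

The coordinates of $W\in B_{\Sigma_g}$ are as follows. When $W$ meets $C_j$ minimally, it crosses $C_j$ from right to left $n_{j1}$ times and from left to right $n_{j2}$ times. The integers $t_{j1},t_{j2}$ measure how much these two kinds of strands twist relative to $\Gamma$; if $n_{j\ve}=0$, then $t_{j\ve}$ counts circles parallel to $C_j$. The integers $t_P,h_P$ are linear combinations of the shear coordinates of $W\cap P$. We write $\kappa(W)$ for the resulting point of
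\[
K=\BN^r\times\BN^r\times\BZ^r\times\BZ^r\times\BZ^{\bP}\times\BZ^{\bP}.
\]
The precise definition is Definition~\ref{def-kappa}. As for multicurves, twist coordinates depend on a choice of origin. Our proof covers every such choice, and \S\ref{sub-compare} translates the definitions of \cite{SuW} into ours.

Label the boundary components of each $P$ by $1,2,3$. If component $a$ is a side of $C_j$, put $(n^P_{a1},n^P_{a2})=(n_{j1},n_{j2})$ when it is the right side, and $(n^P_{a1},n^P_{a2})=(n_{j2},n_{j1})$ when it is the left side. These numbers count the strands leaving and entering $P$ through $a$. Let $\Theta\subset K$ be the submonoid defined by the conditions
\begin{equation}\label{eq-sign}
t_{j\ve}\ge0\quad\text{if } n_{j\ve}=0\qquad(1\le j\le r,\ \ve=1,2)
\end{equation}
and, for every $P\in\bP$,
\begin{equation}\label{eq-cong}
\begin{aligned}
3t_P&\equiv\textstyle\sum_a(n^P_{a2}-n^P_{a1})&&\pmod 6,\\
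h_P&\equiv n^P_{11}-n^P_{12}-n^P_{21}+n^P_{22}&&\pmod 3,\\
h_P&\equiv\textstyle\sum_a n^P_{a1}&&\pmod 2.
\end{aligned}
\end{equation}
This is the monoid of \cite[Definition~7.3]{SuW}. The one further congruence listed there is the first line of \eqref{eq-cong} reduced modulo $3$.

\begin{theorem}[{\cite[Theorem~1.1]{SuW}}]\label{thm-main}
For $g\ge2$, the map $\kappa\colon B_{\Sigma_g}\to K$ is injective, and its image is $\Theta$.
\end{theorem}

On the torus one uses a single oriented essential simple closed curve, and there are four coordinates $(n_1,n_2,t_1,t_2)$.

\begin{theorem}[{\cite[Theorem~1.2]{SuW}}]\label{thm-torus}
The map $\kappa\colon B_{\Sigma_1}\to\BN^2\times\BZ^2$ is injective. Its image consists of the points with $t_\ve\ge0$ whenever $n_\ve=0$.
\end{theorem}

The new steps are Propositions~\ref{prop-exist} and~\ref{prop-unique}. They say that a sufficiently twisted web has a transverse diagram, and that the strand counts of such a diagram depend only on the web. The proofs quote only standard facts about simple closed curves, the Euler--Poincar\'e formula and Newman's diamond lemma.

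Several ideas are borrowed, although we prove what we need. The coordinates and the computation in Lemma~\ref{lem-lattice} come from \cite{SuW}. The curvature count behind Lemma~\ref{lem-flat} goes back to \cite{Kup}, and parts (a) and (b) of that lemma appear in \cite{FS,DS}. Comparing two positions by crossbar moves is the method of \cite{FS}, and drawing ladders as crossing strands follows \cite{DS,IK1}. Lemma~\ref{lem-diamond} is a confluence argument of the kind used for webs in \cite{SiW} and for doodles in \cite{BFKK}. The flat model in \S\ref{sub-model} is Thurston's construction \cite{Thu}, and Lemma~\ref{lem-short} is the exchange argument for shortest curves \cite{FHS}. The estimate \eqref{eq-lower} is modelled on the growth of intersection numbers under Dehn twists \cite[Proposition~3.4]{FM}.

\section{$\SL$ webs and diagrams}

In this section, we fix terminology and prove three general lemmas.

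\subsection{Non-elliptic webs}
A \emph{web} $V$ in a compact oriented surface $R$ is a properly embedded finite oriented graph, possibly with loop components, whose interior vertices are trivalent sources or sinks. Its \emph{faces} are the components of $R$ cut along $V$. For a face $f$, let $v(f)$ be the number of its corners at trivalent vertices, and let $b(f)$ be the number of its sides that are arcs of $\partial R$. The web is \emph{non-elliptic} if every disk face disjoint from $\partial R$ has $v\ge6$. Since $v$ is even for such a face, this excludes $v=0,2,4$.

A \emph{flip} interchanges two loops that bound an annular face. The set $B_{\Sigma_g}$ consists of the non-elliptic webs in $\Sigma_g$ up to isotopy and flips; see \cite[\S3]{FS}.

A disk face with $b=1$ is a \emph{cap}, a \emph{fork} or an \emph{H-face} if $v=0$, $1$ or $2$, respectively. To \emph{peel} an H-face is to remove a small neighbourhood of it from $R$. This deletes two vertices and the edge between them, and keeps the number of endpoints. If $R$ was cut out of $\Sigma_g$ along a multicurve, the corresponding isotopy of the multicurve is a \emph{crossbar move}. Pushing the multicurve across a cap or a fork instead reduces its intersection with the web.

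The \emph{honeycomb of degree} $d\in\BZ$ is the web dual to the subdivision of an equilateral triangle into $d^2$ equilateral triangles. It has $|d|$ \emph{legs} on each side, directed inwards if $d>0$ and outwards if $d<0$. A \emph{ring} is a non-contractible closed path in a web that turns alternately left and right; a non-contractible loop component counts as a ring.

\begin{lemma}\label{lem-flat}
Let $V$ be a non-elliptic web in $R$, where $R$ is an annulus or a disk with two or three marked points on $\partial R\setminus V$. Suppose that every cap, fork and H-face contains a marked point.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $R$ is a disk with two marked points, then $V$ consists of arcs joining its two sides.
\item If $R$ is a disk with three marked points, then $V$ consists of a honeycomb, possibly empty, and arcs around the marked points.
\item If $R$ is an annulus, then $V$ consists of arcs joining the two boundary circles, or $V$ contains a ring.
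\end{enumerate}
\end{lemma}

\begin{proof}
Assume $V\ne\emptyset$. Define the curvature of a face by $k(f)=6\chi(f)-v(f)-3b(f)$. Euler's formula gives $\sum_f k(f)=6\chi(R)$. The only faces of positive curvature are caps, forks and H-faces, with $k=3,2,1$. The faces with $k=0$ are annuli with $v=b=0$ and disks with $(v,b)=(6,0)$, $(3,1)$ or $(0,2)$. We call these disks hexagons, pentagons and strips. A face with $k\ge0$ that borders an arc component of $V$ is a cap or a strip, and so borders only arc components. As $R$ is connected, we obtain:
\begin{itemize}
\item[$(*)$] if all faces have $k\ge0$ and one component of $V$ is an arc, then all components are arcs.
\end{itemize}

(a) At most two faces are positive, and the total curvature is $6$. So there are two caps, and all other faces have $k=0$. By $(*)$, $V$ consists of arcs. They join the two sides, since there is no third cap.

(b) If some side misses $V$, apply (a). Otherwise, if a marked point lies in a cap, erase the arc of that cap and use induction. In the remaining case the marked points lie in three forks, and all other faces have $k=0$. There is no strip by $(*)$. There is no annulus, since (a) excludes closed components. So the other faces are hexagons and pentagons. Build the complex dual to $V$ from equilateral triangles. It is a flat disk whose boundary is geodesic except for three angles $\pi/3$. Hence it is an equilateral triangle, and $V$ is a honeycomb.

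(c) All faces have $k=0$. If there is a strip, then $V$ consists of arcs by $(*)$, and these cross $R$ since there is no cap. Otherwise, a boundary circle borders either an annulus bounded by a loop of $V$ or a cycle of pentagons. The loop, or the path formed by the far edges of the pentagons, is a ring.
\end{proof}

\subsection{Diagrams}
A \emph{diagram} $D$ is defined like a web, except that edges may cross transversally at finitely many double points, with no over/under information. Its \emph{resolution} $H(D)$ is the following web. At each crossing, join the two incoming branches at a sink and the two outgoing branches at a source, and add an edge, the \emph{rung}, from the source to the sink (Figure~\ref{fig}).

A \emph{lens} is a disk face of $D$ with exactly two corners, both at crossings, whose two sides form an oriented cycle. The two crossings are distinct because the surface is orientable. A lens becomes a face of $H(D)$ with $v=4$. We \emph{remove} a lens by pulling its sides apart, as in the second Reidemeister move.

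\begin{lemma}\label{lem-diamond}
If two diagrams without lenses are related by isotopies and by creating and removing lenses, then they are related by isotopies and flips.
\end{lemma}

\begin{proof}
Flips involve only loops without crossings, so they commute with removing lenses. Thus lens removal is a terminating reduction on diagrams up to isotopy and flips. By Newman's lemma \cite{New}, each equivalence class has a unique irreducible element, provided that any two reductions of one diagram can be continued to a common result.

Two lenses without a common crossing can be removed in either order. At a common crossing, two lenses occupy opposite corners. If they share one crossing, they are formed by two arcs crossing three times, and the two removals give isotopic diagrams. If they share both, they are formed by two loops crossing twice in an annulus, and the two removals differ by a flip.
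\end{proof}

\subsection{Shortest multicurves}
A \emph{multicurve} is a disjoint union of essential, pairwise non-isotopic simple closed curves. We use two standard facts \cite[Proposition~1.7 and Lemma~2.9]{FM}.
\begin{enumerate}[label={\rm(M\arabic*)}]
\item Two transverse multicurves are in minimal position unless they form a bigon whose interior is disjoint from both.
\item Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be pairs of multicurves in minimal position, with $\alpha$ isotopic to $\alpha'$ and $\beta$ isotopic to $\beta'$. If no component of $\alpha$ is isotopic to a component of $\beta$, then one ambient isotopy carries $(\alpha,\beta)$ to $(\alpha',\beta')$.
\end{enumerate}
Given a web $W$, the \emph{length} of a multicurve $\alpha$ in general position is $|\alpha|=\#(\alpha\cap W)$. We call $\alpha$ \emph{shortest} if it has least length in its isotopy class.

\begin{lemma}\label{lem-short}
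If $\alpha$ and $\beta$ are shortest multicurves, then $\beta$ is isotopic to a shortest multicurve in minimal position with $\alpha$.
\end{lemma}

\begin{proof}
Either side of a bigon as in (M1) can be isotoped to the other, so the two sides have equal length. Push $\beta$ across the bigon and repeat.
\end{proof}

Adding one component at a time, we see that a shortest representative of one component of a multicurve extends to disjoint shortest representatives of all components. In particular, the components of a shortest multicurve are shortest.

\section{Transverse diagrams and their shear coordinates}\label{sec-transverse}

In this section, we describe the diagrams transverse to a fixed foliation by finitely many integers. We assume $g\ge2$ until \S\ref{sub-torus}.

\subsection{A flat model}\label{sub-model}
For each $j$ take a flat annulus $A_j=[0,1]\times\BR/2\BZ$, with horizontal coordinate $s$ and vertical coordinate $\theta$. Put
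\[
C_j=\{s=\tfrac12\},\qquad e_j=\{\theta=0\},\qquad e_j'=\{\theta=1\},
\]
and orient $C_j$ downwards. The arcs $e_j,e_j'$ cut each boundary circle into two halves. For each $P\in\bP$, glue in pairs the halves of the three circles facing $P$, so that they form a theta graph, with the ends of the $e_j$ at one vertex $v$ and the ends of the $e_j'$ at the other vertex $v'$. The result is $(\Sigma_g,C,\Gamma)$ with $\Gamma=\bigcup e_j$. The arcs $e_j'$ form a second dual graph $\Gamma'$, and we put $G=\Gamma\sqcup\Gamma'$.

The horizontal lines form a foliation $\cF$ with a three-pronged singularity at each vertex of $G$. The components of $\Sigma_g\setminus G$ are filled by closed leaves; we call them \emph{cylinders}. Their middle leaves form $S=\{\theta=\pm\frac12\}$. Cutting $\Sigma_g$ along $S$ gives a surface $F$ which retracts to $G$. Both components of $F$ have negative Euler characteristic, so $S$ is a multicurve. Finally, the maps $(s,\theta)\mapsto(s,\theta+2s)$ define a homeomorphism $\tau$ of $\Sigma_g$, the product of the left Dehn twists along the $C_j$.

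\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
\draw (0,-1.6) rectangle (5,1.6);
\draw[very thick] (0,0)--(5,0) (0,1.6)--(5,1.6) (0,-1.6)--(5,-1.6);
\draw[dashed] (0,0.8)--(5,0.8) (0,-0.8)--(5,-0.8);
\draw[red,thick,->] (2.5,1.6)--(2.5,-1.6) node[below]{$C_j$};
\foreach \x in {0,5}{\foreach \y in {-1.6,0,1.6}{\fill (\x,\y) circle (2.2pt);}}
\node[above] at (1.4,0) {$e_j$};
\node[above] at (1.4,1.6) {$e_j'$};
\node[below] at (1.4,-1.6) {$e_j'$};
\node[above] at (3.5,0.8) {$S$};
\node[above] at (3.5,-0.8) {$S$};
\draw[->] (-0.3,-1.15) node[left]{$y$} -- (0.5,-1.15);
\draw[->] (-0.3,1.15) node[left]{$y'$} -- (0.5,1.15);
\draw[->] (4.5,1.15) -- (5.3,1.15) node[right]{$z$};
\draw[->] (4.5,-1.15) -- (5.3,-1.15) node[right]{$z'$};
\begin{scope}[xshift=7.3cm,thick]
\draw[->] (0,-0.8)--(1.2,0.8);
\draw[->] (0,0.8)--(1.2,-0.8);
\node at (0.6,1.05) {\footnotesize cusp};
\node at (0.6,-1.05) {\footnotesize cusp};
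\node at (2,0) {$\overset{H}{\longmapsto}$};
\draw[->] (2.8,-0.8)--(3.1,0);
\draw[->] (2.8,0.8)--(3.1,0);
\draw (3.1,0)--(3.9,0);
\draw[->] (3.9,0)--(4.2,0.8);
\draw[->] (3.9,0)--(4.2,-0.8);
\end{scope}
\end{tikzpicture}
\caption{Left: the annulus $A_j$, with top and bottom identified, and the fluxes of its upward strands. Right: a crossing and its resolution.}\label{fig}
\end{figure}

\subsection{Transverse diagrams}

\begin{definition}
A diagram $D$ in $\Sigma_g$, or in $F$, is \textbf{transverse} if the following hold.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item At each vertex $u$ of $G$ there is a small honeycomb, of some degree $d_u$, with $|d_u|$ legs in each of the three sectors between the edges of $G$. We regard it as shrunk to the point $u$. If $d_u=0$, then $D$ misses $u$.
\item The rest of $D$ consists of strands transverse to $\cF$.
\item At every crossing, the two strands pass through the leaf in opposite directions.
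\end{enumerate}
\end{definition}

We may assume that the crossings lie off $G\cup S\cup C$. The graph $G$ cuts the strands into \emph{segments}, each crossing one cylinder. The segments that cross a given cylinder in a given direction form a \emph{family}. Condition (T3) says that the segments of a family are disjoint, apart from common ends at vertices of $G$.

To \emph{slide} $D$ is to deform it so that each family remains disjoint and transverse to $\cF$, and no end of a segment enters or leaves a vertex of $G$. Different families may pass through each other. Of any three segments in a cylinder two belong to the same family, so no triple point occurs. Hence a generic sliding consists of isotopies and of creations and removals of lenses.

\begin{lemma}\label{lem-faces}
Let $D$ be a transverse diagram, and let $V$ be the web in $F$ obtained by cutting $H(D)$ along $S$.
\begin{enumerate}[label={\rm(\alph*)}]
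\item Lens removals and flips in $D$ can be achieved by sliding. If $D$ has no lens, then $H(D)$ is non-elliptic.
\item The web $V$ has no cap or fork. The middle edge of any H-face is a rung, and the crossbar move across this face is achieved by sliding the corresponding crossing over $S$.
\item Peel H-faces of $V$, in any order, until none is left. Then the deleted edges are exactly the rungs, and what remains is a disjoint union of arcs and honeycombs. Moreover, $V$ contains no ring.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a corner of $D$ a \emph{cusp} if no leaf issues into it. The cusps are the upper and lower corners at each crossing, and the corners between neighbouring legs in one sector. In $H(D)$, a cusp at a crossing becomes two corners, a cusp between legs becomes three, and any other corner becomes one. Let $f$ be a face of $D$, or of $D$ cut along $S$, with $m(f)$ vertices of $G$ in its interior. The Euler--Poincar\'e formula for $\cF$ \cite[Expos\'e~5]{FLP} reads
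\begin{equation}\label{eq-index}
\#\{\text{cusps of } f\}+b(f)=2\chi(f)+m(f).
\end{equation}

(a) A disk face of $D$ has at least two cusps. So it has at least four corners in $H(D)$, with equality only for a lens. The faces inside honeycombs are hexagons. This proves the second claim. If $f$ is a lens or an annulus between two loops, then $m(f)=0$. A leaf entering $f$ must leave it, since leaves are compact, and by \eqref{eq-index} it cannot return to the same side. So $f$ is foliated by arcs joining its two sides, and we can slide the sides past each other along these arcs.

(b) A disk face with $b=1$ has a cusp, so $v\ge2$. If $v=2$, then it is a triangle with base on $S$, with a cusp at a crossing as its apex, and with $m=0$. It is foliated by arcs parallel to the base, so the crossing can be slid through it.

(c) The proof of (b) applies to transverse diagrams in $F$. So peeling an H-face slides one crossing out of $F$ and leaves the resolution of a transverse diagram in $F$. As long as a crossing remains, one that is nearest to $\partial F$ gives an H-face. When none remains, the components are arcs and honeycombs.

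A face with a corner at a vertex of a ring has three consecutive corners on that ring, so it is not an H-face. A ring in $V$ would therefore survive the peeling. But arcs and honeycombs contain no non-contractible closed path.
\end{proof}

\subsection{Shear coordinates and weights}
The \emph{flux} of a family through a vertical arc crossing its cylinder is the algebraic number of times its segments cross the arc, in a specified direction.

Let $a\ne b$ be boundary components of $P\in\bP$. Let $\beta_{ab}$ be the edge of the theta graph that lies between them, oriented parallel to the boundary orientation of $b$. Thus $\beta_{ba}$ is $\beta_{ab}$ reversed. This edge crosses a cylinder; consider the family that crosses it in the same direction. Let $y_{ab}$ be its flux, from the side of $a$ to the side of $b$, through a copy of $\beta_{ab}$ pushed very slightly towards $b$. Define $z_{ab}$ in the same way, with a copy pushed towards $a$. If $\beta_{ab}$ runs from $u$ to $u'$, then counting the legs between the two copies gives
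\begin{equation}\label{eq-z}
z_{ab}=y_{ab}+[d_{u'}]_+-[-d_u]_+ .
\end{equation}
We call the integers $d_u$ and $y_{ab}$, eight for each $P$, the \emph{shear coordinates} of $D$. For fixed $a$, one of the two edges $\beta_{ab}$ runs from $v$ to $v'$ and the other from $v'$ to $v$. Using \eqref{eq-z}, we may therefore put
\begin{equation}\label{eq-pants}
\begin{aligned}
n^P_{a1}&=\textstyle\sum_b y_{ba},&\qquad n^P_{a2}&=\textstyle\sum_b z_{ab}=\sum_b y_{ab}+d_v+d_{v'},\\
t_P&=d_v-d_{v'},& h_P&=(y_{12}+y_{23}+y_{31})-(y_{21}+y_{32}+y_{13}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-lattice}
The formulas \eqref{eq-pants} define a bijection from $\BZ^8$ to the set of integer solutions of \eqref{eq-cong}.
\end{lemma}

\begin{proof}
Put $m_a=n^P_{a1}-n^P_{a2}$ and $\delta=d_v+d_{v'}$, and put $u_1=y_{12}-y_{21}$, $u_2=y_{23}-y_{32}$, $u_3=y_{31}-y_{13}$. Then \eqref{eq-pants} is equivalent to
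\begin{gather*}
3\delta=-(m_1+m_2+m_3),\qquad d_v-d_{v'}=t_P,\\
3u_1=h_P-m_1+m_2,\qquad u_2=u_1-m_2-\delta,\qquad u_3=u_1+m_1+\delta,\\
y_{13}+y_{21}=n^P_{11}-u_3,\qquad y_{21}+y_{32}=n^P_{21}-u_1,\qquad y_{32}+y_{13}=n^P_{31}-u_2 .
\end{gather*}
These lines can be solved uniquely over $\mathbb Q$, one after another. Since $u_1+u_2+u_3=h_P$, the three congruences \eqref{eq-cong} say, in turn, that the solution of each line is integral.
\end{proof}

In $A_j$, say that a strand has \emph{type} $1$ if it runs upwards and \emph{type} $2$ if it runs downwards. Let $c_{j\ve}$ and $c'_{j\ve}$ be the numbers of times that strands of type $\ve$ cross $e_j$ and $e'_j$. The \emph{weights} of $D$ are its shear coordinates together with the numbers $c_{j\ve}$.

Rotating $A_j$ by $\pi$ interchanges the types, so we discuss type $1$ and drop the indices. Let $y,y',z,z'$ be the rightward fluxes just inside $\partial A_j$, as in Figure~\ref{fig}. Here $y,y'$ are two of the numbers $y_{ab}$ of one adjacent pair of pants, and $z,z'$ are two of the numbers $z_{ab}$ of the other. Inflow equals outflow in the lower square and in the upper square:
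\begin{equation}\label{eq-conserve}
c'+y=c+z',\qquad c+y'=c'+z .
\end{equation}
So we can define
\begin{equation}\label{eq-n}
n_{j1}=y+y'=z+z',\qquad c^0_{j1}=[y]_++[z]_+ ,
\end{equation}
and likewise $n_{j2}$ and $c^0_{j2}$. These depend only on the shear coordinates, and the $n_{j\ve}$ are related to the $n^P_{a\ve}$ as in the introduction. We call an arbitrary collection of integers $(d_u,y_{ab})$ \emph{admissible} if, with the $z_{ab}$ defined by \eqref{eq-z}, the two expressions in \eqref{eq-n} for each $n_{j\ve}$ agree and are non-negative.

\begin{lemma}\label{lem-slide}
Two transverse diagrams have the same weights if and only if one can be slid to the other.
\end{lemma}

\begin{proof}
Sliding preserves the weights. Conversely, by \eqref{eq-z} and \eqref{eq-conserve} the weights determine the numbers $c'_{j\ve}$. Hence they determine how many segments of each family start, and how many end, on each edge and each vertex of $G$. In the universal cover of a cylinder, number the starting points of a non-empty family consecutively by $\BZ$, and likewise its endpoints. The family joins $i$ to $i+k$ for a fixed $k$. This $k$ is determined by the flux through any one vertical arc, hence by one of the $y_{ab}$.

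So the segments of two diagrams with the same weights correspond in order, and corresponding segments have their ends on the same edges or vertices. Write each segment as the graph of a function of the vertical coordinate and interpolate linearly. The interpolations agree along $G$ and preserve the order within each family, so they form a sliding.
\end{proof}

\subsection{Coiled diagrams}
We call a transverse diagram \emph{coiled} if its strands have positive slope wherever they meet $C$. Thus type $1$ crosses $C_j$ only towards increasing $s$, which is from the right side of $C_j$ to its left side, and type $2$ crosses only in the opposite direction.

\begin{lemma}\label{lem-coiled}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item In a coiled diagram, the strands of type $\ve$ meet $C_j$ exactly $n_{j\ve}$ times, so the shear coordinates are admissible. If $n_{j\ve}=0$, then $c_{j\ve}-c^0_{j\ve}$ is the number of closed strands of type $\ve$ going once around $A_j$, and so is non-negative.
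\item If $D$ is coiled, then $\tau D$ is isotopic to a coiled diagram with the same shear coordinates and with each $c_{j\ve}$ replaced by $c_{j\ve}+n_{j\ve}$.
\item Any admissible shear coordinates and any integers $c_{j\ve}\ge c^0_{j\ve}$ are the weights of a coiled diagram.
\end{enumerate}
\end{lemma}

\begin{proof}
We again discuss type $1$ in $A_j$. Left and right refer to Figure~\ref{fig}.

(a) The total flux through $C_j$ is $n$, and all crossings have the same sign. Suppose $n=0$. Let $p$ and $p'$ count the crossings with the left halves of $e_j$ and $e_j'$. Conservation in the lower left quarter gives $p-p'=y$. Counting from $C_j$, the $i$-th point on $e_j$ is joined to the $i$-th point on $e_j'$ in both squares, for $i\le\min(p,p')$. So there are $\min(p,p')=p-[y]_+$ closed strands on the left. The same count applies on the right, with $z$ in place of $y$.

(b) Perform the twist in a thin neighbourhood of $C_j$. Positive slopes remain positive, and each strand through $C_j$ crosses $e_j$ once more.

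(c) Put $t=c-c^0\ge0$. Place the honeycombs, and mark the following numbers of crossing points for type $1$:
\[
\begin{array}{c|cc}
&\text{left half}&\text{right half}\\ \hline
e_j&[y]_+&[z]_++t\\
e_j'&[-y]_+&[-z]_++n+t
\end{array}
\]
Prescribe flux $0$ through the lower half of $C_j$ and flux $n$ through its upper half. Treat type $2$ symmetrically. Then inflow equals outflow in each quarter of $A_j$ by \eqref{eq-n}, and in a thin strip around each $\beta_{ab}$ by \eqref{eq-z}. Summing around a cylinder, we see that each family has as many starting points as endpoints.

If this number is positive, join the points by disjoint straight segments, and choose the cyclic shift so that one flux has its prescribed value. (Segments sharing both ends are bent slightly apart.) By conservation, all fluxes then have their prescribed values. If the number is zero, the table gives $y=z=n=0$ in every square of the cylinder, so all prescribed fluxes vanish, as they should. Finally, disjoint straight segments of one family cross a vertical arc in only one direction. The fluxes through the halves of $C_j$ are non-negative, so the diagram is coiled.
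\end{proof}

\section{Transverse positions of basis elements}\label{sec-position}

In this section, we prove the two propositions that connect webs with transverse diagrams.

\subsection{Existence}

\begin{proposition}\label{prop-exist}
Let $W$ be a non-elliptic web for which $C$ is shortest. For all large $N$, the web $\tau^NW$ is isotopic to $H(D)$ for a coiled diagram $D$ that crosses each $C_j$, in each direction, as often as $W$ does.
\end{proposition}

\begin{proof}
For $N\ge0$, let $\ell(N)$ be the least length of a multicurve isotopic to $\tau^{-N}S$. The multicurves $C$ and $\tau^{-N}S$, for $N>0$, are transverse to $\cF$. By \eqref{eq-index} they form no bigon with $S$.

\smallskip\noindent\emph{Step 1: $\ell(N)$ is eventually linear.}
By Lemma~\ref{lem-short} and (M2), $\tau^NW$ is isotopic to a web $W_0$ for which both $C$ and $S$ are shortest, and which crosses each $C_j$ as $W$ does. We may take $W_0$ horizontal in a thin annulus $U_j$ around each $C_j$. Let $W_M$ be obtained from $W_0$ by $M$ linear twists in each $U_j$. It is isotopic to $\tau^{N+M}W$ and meets $S$ in $\ell(N)+2M|C|$ points. Hence $\ell(N)-2N|C|$ is non-increasing.

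Next, put shortest representatives of $S$ and $\tau^{-N}S$ in minimal position. By (M2), after an isotopy of $W$, they are $S$ and $\tau^{-N}S$ themselves. In $A_j$, each of the two arcs of $S$ forms, together with its image under $\tau^{-N}$, a chain of $N$ closed curves isotopic to $C_j$. Each consists of one turn of a helix and a horizontal piece. No two of these curves share an arc, and each has length at least $|C_j|$. Therefore
\begin{equation}\label{eq-lower}
\ell(0)+\ell(N)\ge 2N|C| .
\end{equation}
So the integer $\ell(N)-2N|C|$ is eventually constant. Fix $N$ in the range where it is constant. Then $S$ is shortest for every $W_M$.

\smallskip\noindent\emph{Step 2: cutting into triangles.}
Consider $W_3$. The three twists turn an arc of $S\cap U_j$ into a helix with three turns, which is disjoint from $W_3$. Cut $F$ along the first and the last turn of this helix, for every $j$. We get two kinds of pieces. Those meeting $C$ lie in the annuli $U_j$, where $W_3$ consists of lines of positive slope. Each of the others is a hexagon around a vertex of $G$, with three sides on $S$ and three sides disjoint from $W_3$. We treat the latter sides as marked points.

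In such a hexagon, peel H-faces without marked points as long as possible. Peeling preserves the lengths of the boundary curves of $F$. They remain shortest, so every cap or fork contains a marked point. By Lemma~\ref{lem-flat}(b), a honeycomb and arcs around the marked points remain. We draw these transversally to $\cF$, with the honeycomb at the vertex of $G$. The two legs of an H-face are oppositely directed. So the peeled edges can be restored, in reverse order, as rungs of crossings satisfying (T3) in a collar of $S$.

Thus an isotopy supported in the hexagons takes $W_3$ to the resolution of a coiled diagram. This proves the claim for $N+3$, and Lemma~\ref{lem-coiled}(b) gives it for all larger exponents.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop-unique}
Let $D$ and $D'$ be transverse diagrams whose resolutions are non-elliptic and represent the same element of $B_{\Sigma_g}$. Then $D$ and $D'$ have the same weights.
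\end{proposition}

\begin{proof}
By Lemma~\ref{lem-faces}(a), we may assume that both resolutions are isotopic to one web $W$. Call a multicurve $\alpha$ \emph{adapted to $D$} if an ambient isotopy takes $(W,\alpha)$ to $(H(E),S)$, where $E$ is obtained from $D$ by sliding. By Lemma~\ref{lem-faces}, crossbar moves preserve this property, and $W$ cut along an adapted multicurve has no cap, fork or ring. Choose $\alpha$ adapted to $D$ and $\alpha'$ adapted to $D'$, in general position.

\smallskip\noindent\emph{Step 1: we can arrange that $\alpha=\alpha'$.}
If $\alpha$ meets $\alpha'$, let $R$ be a bigon as in (M1), with its two corners as marked points. A crossbar move across an unmarked H-face of $W\cap R$ reduces the number of vertices in $R$. When no such move remains, Lemma~\ref{lem-flat}(a) shows that $W\cap R$ consists of arcs joining the two sides. We then push $\alpha$ across $R$ by an isotopy preserving $W$. Repeating this makes $\alpha$ and $\alpha'$ disjoint.

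Now corresponding components of $\alpha$ and $\alpha'$ bound an annulus containing no other component. It contains no ring, so the same argument with Lemma~\ref{lem-flat}(c) moves one component onto the other.

\smallskip\noindent\emph{Step 2: comparing the weights.}
After sliding $D$ and $D'$, we now have a homeomorphism $\phi$, isotopic to the identity, that takes $(H(D'),S)$ to $(H(D),S)$. By Lemma~\ref{lem-faces}(c), it takes rungs to rungs and honeycombs to honeycombs. So it takes $D'$ to $D$.

Lift $\phi$ to the universal cover so that it commutes with the deck transformations. The components of $S$ are pairwise non-isotopic, so the lift preserves each line over $S$. Each region between these lines retracts to a trivalent tree over $\Gamma$ or $\Gamma'$. An edge of the tree is determined by the two lines adjacent to it, and a strand crossing that edge joins these two lines. Similarly, a vertex is determined by the three lines reached by the legs of a honeycomb placed there. Hence corresponding lifted segments of $D'$ and $D$ start on the same edge or vertex, and end on the same edge or vertex. Every weight is a signed count of segments according to where they start and end, so the weights agree.
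\end{proof}

\section{Coordinates for non-elliptic webs on closed surfaces}

In this section, we define $\kappa$, prove the two theorems, and compare our definitions with the original ones.

\subsection{Genus at least two}
An \emph{origin} is a collection of integer-valued functions $o_{j\ve}$ of the admissible shear coordinates, such that $o_{j\ve}=c^0_{j\ve}$ whenever $n_{j\ve}=0$. The simplest choice is $o=c^0$. Fix any origin.

\begin{definition}\label{def-kappa}
For $W\in B_{\Sigma_g}$, choose $N\ge0$ and a coiled diagram $D$ with $H(D)=\tau^NW$ in $B_{\Sigma_g}$. The coordinates $n_{j\ve}$, $t_P$, $h_P$ of $\kappa(W)$ are those of $D$, given by \eqref{eq-pants} and \eqref{eq-n}. The twist coordinates are
\[
t_{j\ve}=c_{j\ve}-Nn_{j\ve}-o_{j\ve}.
\]
\end{definition}

Such a pair $(N,D)$ exists by Proposition~\ref{prop-exist}. The result is independent of $D$ by Proposition~\ref{prop-unique}, and independent of $N$ by Lemma~\ref{lem-coiled}(b). Proposition~\ref{prop-exist} also shows that $n_{j1},n_{j2}$ are the numbers of crossings of $W$ with $C_j$ in the two directions, in any minimal position.

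\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-lattice}, a point of $\Theta$ amounts to admissible shear coordinates together with integers $t_{j\ve}$ satisfying \eqref{eq-sign}. So Lemma~\ref{lem-coiled}(a) shows that $\kappa$ takes values in $\Theta$.

Suppose that $\kappa(W)=\kappa(W')$. For one large $N$, choose coiled diagrams with $H(D)=\tau^NW$ and $H(D')=\tau^NW'$. They have the same weights, so they are related by sliding (Lemma~\ref{lem-slide}). They have no lenses, since their resolutions are non-elliptic. By Lemma~\ref{lem-diamond} they differ by isotopy and flips. Hence $\tau^NW=\tau^NW'$, and so $W=W'$.

Now take a point of $\Theta$. By \eqref{eq-sign}, we can choose $N$ such that
\[
c_{j\ve}:=t_{j\ve}+Nn_{j\ve}+o_{j\ve}\ge c^0_{j\ve}\qquad\text{for all } j,\ve .
\]
Lemma~\ref{lem-coiled}(c) gives a coiled diagram $D$ with these numbers and the required shear coordinates. For $M\ge0$, isotope $\tau^MD$ as in Lemma~\ref{lem-coiled}(b) and remove lenses until none is left. By Lemma~\ref{lem-faces}(a), we obtain a transverse diagram $D_M$ with non-elliptic resolution, with the same shear coordinates, and with $c_{j\ve}$ replaced by $c_{j\ve}+Mn_{j\ve}$. Put $W=\tau^{-N}H(D_0)$. Lemma~\ref{lem-diamond}, applied to $D_M$ and $\tau^MD_0$, gives $H(D_M)=\tau^{N+M}W$. For large $M$, Proposition~\ref{prop-unique} shows that $\kappa(W)$ can be computed from the weights of $D_M$. So $\kappa(W)$ is the given point.
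\end{proof}

\subsection{The torus}\label{sub-torus}
Write $\Sigma_1=\BR^2/\BZ^2$, with the given curve $C=\{s=\frac12\}$ oriented downwards. Let $G=\Gamma=\{\theta=0\}$ be the dual curve relative to which twisting is measured. Put $S=\{\theta=\frac12\}$ and $\tau(s,\theta)=(s,\theta+s)$. There is one cylinder, there are no honeycombs, and $F$ is an annulus. The weights of a transverse diagram are now the numbers $c_1,c_2$ of upward and downward crossings with $\Gamma$, the rightward flux $n_1$ of type $1$ through $C$, and the leftward flux $n_2$ of type $2$. Equivalently, they are the homology classes of the two types. We put $o=c^0=0$ and define $\kappa=(n_1,n_2,t_1,t_2)$ as in Definition~\ref{def-kappa}.

\begin{proof}[Proof of Theorem~\ref{thm-torus}]
Lemmas~\ref{lem-faces} and~\ref{lem-slide} hold with the same proofs, the shift of a family being determined by $n_\ve$. Parts (a) and (b) of Lemma~\ref{lem-coiled} are immediate. In place of (c), straight closed curves give a coiled diagram with any non-negative weights such that $c_\ve>0$ when $n_\ve>0$. This suffices, since $N$ may be increased.

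In Proposition~\ref{prop-exist}, $S$ meets $C$ once, so $2|C|$ becomes $|C|$. The piece of $F$ that misses $C$ is a disk with two marked points, so we use Lemma~\ref{lem-flat}(a) in place of (b). In Proposition~\ref{prop-unique}, Step~1 is unchanged. In Step~2, the map $\phi$ takes $D'$ to $D$ and preserves the sides of $S$, so it preserves the two types and their homology classes. The proof of Theorem~\ref{thm-main} now applies, with $(n_1,n_2)\in\BN^2$ in place of the admissible shear coordinates.
\end{proof}

\subsection{Comparison with the definitions of Sun and Wang}\label{sub-compare}
In \cite{SuW}, the coordinates are read from a web $W$ in general position. In each pair of pants, $W$ is then a spiralling diagram in the good position of \cite{IK1}, cut off near the boundary and free of peripheral circles. In a thin annulus around $C_j$, it is the resolution of $n_{j1}$ increasing curves, $n_{j2}$ decreasing curves and, only if $n_{j1}n_{j2}=0$, some parallel circles.

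Take the arcs of $S\cap P$ as the edges of the ideal triangulation of $P$. Good position means that each triangle contains a honeycomb and corner arcs, with ladders along the edges. In other words, $W\cap P$ is the resolution of a transverse diagram. Performing $\tau^N$ inside the thin annuli, with $N$ large, makes the increasing curves run upwards and the decreasing curves downwards. We take the circles to be of a type $\ve$ with $n_{j\ve}=0$; the other orientation is discussed below. Then $\tau^NW=H(D)$ for a coiled diagram $D$, and we may compute $\kappa(W)$ from $D$.

The rule of \cite[Definition~3.12]{IK1} assigns to each triangle the degree of its honeycomb. To each edge it assigns, for each direction of crossing, the signed number of strands passing from one end of the edge to the other, which is a flux $y_{ab}$. In the notation of \cite[Definition~6.1]{SuW},
\[
(x_{11},x_{12},x_{21},x_{22},x_{31},x_{32},x_v,x_{v'})=(y_{31},y_{13},y_{23},y_{32},y_{12},y_{21},d_v,d_{v'}),
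\]
so \eqref{eq-pants} gives the same $t_P$ and $h_P$.

The twist coordinate $t'_{j\ve}$ of \cite[Definition~5.8]{SuW} is the total twist number of the curves of type $\ve$, or the number of circles of that type if $n_{j\ve}=0$. In both cases it is an algebraic count of crossings with $e_j$ inside the thin annulus. Hence
\[
c_{j\ve}(D)=t'_{j\ve}+Nn_{j\ve}+o'_{j\ve},
\]
where $o'_{j\ve}$ counts the crossings of type $\ve$ with $e_j$ outside that annulus. On the torus $o'=0$. For $g\ge2$, it depends on where the spirals are cut off, which \cite[Definition~4.1]{SuW} prescribes with the help of pictures. As we read that definition, the spirals stop just past $\Gamma$, and no strand makes a full turn along the boundary. In the notation of the proof of Lemma~\ref{lem-coiled}(a), these conditions say that $p-p'=y$ and $\min(p,p')=0$, and similarly on the right. So $o'=c^0$. Our proof does not depend on this reading. Any rule that prescribes the cut for given shear coordinates defines an origin, because the absence of peripheral circles forces $o'_{j\ve}=c^0_{j\ve}$ when $n_{j\ve}=0$. For that origin, $t'_{j\ve}=t_{j\ve}$.

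The remaining conventions are signs. Interchanging $v$ and $v'$ negates $t_P$. Reversing the positive sense of twisting negates those $t_{j\ve}$ with $n_{j\ve}>0$. A circle crossing parallel lines resolves to a ring whose incoming and outgoing edges can be paired with their neighbours in two ways, one for each orientation of the circle. So drawing $m$ circles with the opposite orientation changes the twist of the lines by $\pm m$; if there are no lines, it interchanges $t_{j1}$ and $t_{j2}$. Each of these changes is a bijection of the image described in Theorems~\ref{thm-main} and~\ref{thm-torus} onto itself, so both theorems hold under all of these conventions.

\end{document}
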